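\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\renewcommand{\qedsymbol}{\textbf{Q.E.D.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}

\title{\bf Interference alignment with finite channel diversity:\\ the optimal single beam bound and a multi-beam converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vector space interference alignment (IA) approaches $K/2$ degrees of freedom (DoF) in a $K$-user interference channel (IC), given exponentially many independent channel extensions. Much less is known when the extensions are few or dependent. For an IC with diversity order $L$ and signal dimension $N$, Sun and Luo proved that at most $NL+N^2/4$ users can each send one interference-free stream. We determine the optimal bound. For $L\ge2$ it is the largest $K$ with $K^2+K-1\le N((L+1)K-N)$. This number is less than $(L+1)N$, and it is attained for all $N$ and $L$ by the SIMO IC with constant extensions. For SISO channels we show that the best single beam DoF at diversity order $L$ is $(1+o(1))\sqrt L$. We also give bounds without the single beam restriction. With any numbers of streams, the DoF is $O(\sqrt K)$ for fixed diversity order and antenna numbers, and a SISO IC with $T$ independent extensions has at most $\sqrt{36K+8\ln T}$ DoF. Hence $e^{\Omega(K^2)}$ independent extensions are necessary for the DoF to grow linearly in $K$.
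\end{abstract}

\section{Introduction}

Interference alignment (IA) lets many users share a wireless medium by making their interference overlap at each receiver. The linear schemes with the largest known gains code over a very large number of independent channel realizations, whereas a physical channel offers limited diversity. This paper asks how many users, and how many degrees of freedom (DoF), linear IA can support at a given level of diversity.

\subsection{Prior Work}

IA originates in \cite{MMK,CJ}. Cadambe and Jafar \cite{CJ} showed that the $K$-user SISO interference channel (IC) has $K/2$ DoF, by a linear scheme whose length is exponential in $K^2$. At the other extreme, for a MIMO IC without channel extensions, counting equations and variables shows that alignment at most doubles the DoF of orthogonal access \cite{Yetis,RLL,BCT}.

Sun and Luo \cite{SL} introduced a model covering the range in between. Each channel matrix is a generic combination of $L$ fixed matrices, and $N$ is the smaller of the transmit and receive dimensions. For one stream per user, their main theorem is
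\begin{equation}\label{eq:SL}
K\le NL+N^2/4 .
\end{equation}
They noted that $K=NL$ is attained in a SIMO channel and left the gap open. For SISO channels with $T$ extensions they deduced the DoF bound $\min\{\sqrt{5K/4},\,L+T/4\}$. They asked whether order $\sqrt K$ is achievable, and whether instead the DoF is bounded by a constant, as they proved it is for independent extensions. We know of no later improvement of \eqref{eq:SL}.

With many streams per user and $T$ independent extensions, the three-user SISO problem was solved by Bresler and Tse \cite{BT}. For $K\ge4$, Li and \"Ozg\"ur \cite{LO} proved the DoF bound $\frac K2(1-\frac1{11\sqrt T})$. They extended it to block fading, and improved the relative gap to order $T^{-1/4}$ when $T$ is below about $2^{(K-2)(K-3)}$. These bounds remain linear in $K$. They leave open the question, raised in \cite{BCT,LO}, of whether the exponential length in \cite{CJ} is needed.

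\subsection{Contributions of This Work}

\subsubsection{Overview of Contributions}

We replace \eqref{eq:SL} by the exact answer, for every $N$ and $L$. The answer is linear in $N$, but it is larger than $NL$ in general, so alignment does improve on orthogonal access combined with zero forcing. We then answer both of the above questions on SISO channels in the negative. Finally we prove converses that allow any number of streams.

\subsubsection{Detailed Summary of Contributions}

(i) Theorem \ref{thm:exact} gives the optimal single beam bound. The converse starts from the lifting of \cite{SL}. It adapts an idea of Golovnev, Regev and Weinstein \cite{GRW} on the minrank of random graphs (see also \cite{ABGMM}): pass to a principal submatrix of small relative rank, and describe it by sparse row and column bases. We refine this to a count that loses nothing. Achievability is proved by a degeneration argument.

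(ii) Theorem \ref{thm:sqrtL} shows that the best single beam DoF of a SISO IC of diversity order $L$ is $\sqrt L+O(L^{1/3})$. The scheme uses polynomial interpolation, and shares with \cite{CJ} the use of polynomials of two consecutive degrees.

(iii) Theorem \ref{thm:multi} treats the multi-beam case. To our knowledge it is the first bound sublinear in $K$ for this case with an arbitrary number of extensions. The proof balances the beamformers in the manner of Kempf and Ness \cite{KN} and then uses a spectral norm estimate, a combination familiar from Forster's sign-rank bound \cite{Forster}.

\section{System Model}

\subsection{Channel Diversity Order}

We use the model of \cite{SL}. There are $K$ users with $M_t$ transmit and $M_r$ receive antennas, and $T$ channel extensions. Put $N_t=M_tT$, $N_r=M_rT$, $N=\min\{N_t,N_r\}$ and $[K]=\{1,\dots,K\}$. The IC has \emph{diversity order} $L$ if the matrix of the link from transmitter $j$ to receiver $k$ is
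\[
H_{kj}=\tau_{kj}^1A_1+\dots+\tau_{kj}^LA_L,\qquad \tau_{kj}=(\tau^1_{kj},\dots,\tau^L_{kj})^\top\in\C^L .
\]
The \emph{building blocks} $A_l\in\C^{N_r\times N_t}$ are fixed and linearly independent, and their span contains a matrix of full rank. We call $(k,j)$ a \emph{cross link} if $k\ne j$.

\medskip\noindent\textbf{Example 2.1} (block fading). The $T$ channel uses form $B$ blocks of lengths $T_1,\dots,T_B$. Within a block each link is a constant $M_r\times M_t$ matrix, and the entries of all these matrices are independent coefficients. Here $L=BM_rM_t$. The case $B=T$ is that of independent extensions.

\medskip\noindent\textbf{Example 2.2} ($1\times L$ SIMO IC with $N$ constant extensions). This is Example 2.1 with $B=M_t=1$, $M_r=L$ and $T=N$. Up to the order of coordinates, $H_{kj}=\tau_{kj}\otimes I_N$.

\medskip\noindent\textbf{Example 2.3} (SISO IC with dependent extensions). The building blocks are arbitrary diagonal $T\times T$ matrices, so $L\le T$.

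\subsection{IA Condition}

User $k$ sends $d_k$ streams with beamformers $V_k\in\C^{N_t\times d_k}$ and $U_k\in\C^{N_r\times d_k}$. The IA condition is
\begin{equation}\label{eq:IA}
U_k^HH_{kj}V_j=0\quad(k\ne j),\qquad \det(U_k^HH_{kk}V_k)\ne0\quad(k\in[K]).
\end{equation}
We call $(d_1,\dots,d_K)$ \emph{feasible} if \eqref{eq:IA} is solvable for a set of coefficients of positive measure. The DoF is then $\sum_kd_k/T$. In the variables $\overline{U}_k,V_k$ the condition is algebraic, so the set of coefficients for which it is solvable is constructible. A feasible tuple is therefore achievable on a dense Zariski open set, and an infeasible one only on a null set. The \emph{single beam case} is $d_1=\dots=d_K=1$.

Reversing all links exchanges $N_t$ and $N_r$, so we may assume $N=N_t$. If we then replace $U_k$ by the stack of $A_1^HU_k,\dots,A_L^HU_k$, a solution of \eqref{eq:IA} becomes a solution for Example 2.2 with the same coefficients. This is the \emph{lifting} of \cite{SL}.

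\section{Main Results}

Our first result is the optimal form of \eqref{eq:SL}. It is proved in Section \ref{sec:exact}.

\begin{theorem}\label{thm:exact}
Let $K,N,L$ be positive integers.
\begin{enumerate}
\item[(a)] If the single beam case is feasible in a $K$-user IC with diversity order $L$ and $\min\{N_t,N_r\}=N$, then $K\le N$ or
\begin{equation}\label{eq:main}
K^2+K-1\le N\big((L+1)K-N\big).
\end{equation}
\item[(b)] Conversely, if $K\le N$ or \eqref{eq:main} holds, then the single beam case is feasible in the $1\times L$ SIMO IC with $N$ constant extensions.
\item[(c)] The largest number of users, over all channels with parameters $N$ and $L$, is $N$ if $L=1$. If $L\ge2$, it is
\[
K^*(N,L)=\left\lfloor\frac{(L+1)N-1+\sqrt{((L+1)N-1)^2-4(N^2-1)}}{2}\right\rfloor .
\]
\end{enumerate}
\end{theorem}

Part (c) follows from (a) and (b). Indeed, \eqref{eq:main} fails for $K>N$ when $L=1$, and for $L\ge2$ it is a quadratic inequality that holds at $K=N$. It can be rewritten as $K((L+1)N-1-K)\ge N^2-1$, so
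\begin{equation}\label{eq:linear}
K^*(N,L)\le(L+1)N-2\qquad(N,L\ge2).
\end{equation}
As $N\to\infty$, the ratio $K^*/N$ tends to $\frac12\big(L+1+\sqrt{(L+1)^2-4}\big)$, which exceeds $L$. For example, $K^*(4,2)=9$ and $K^*(100,2)=260$. The bounds of \cite{SL} were $8\le K^*(4,2)\le12$ and $200\le K^*(100,2)\le2700$.

The extremal channel has $N_r=LN_t$. When the two dimensions are comparable, the dependence on $L$ drops to a square root. The next result is proved in Section \ref{sec:sqrtL}.

\begin{theorem}\label{thm:sqrtL}
Consider the single beam case with diversity order $L$.
\begin{enumerate}
\item[(a)] In any IC, feasibility implies $K\le\frac12(N_t+N_r)(L^{1/6}+2)^3$.
\item[(b)] Let $L\ge2$, $m\ge0$ and $g=\lfloor\sqrt L\rfloor$. There is a SISO IC with $T=\binom{m+L}{L-1}$ extensions in which $K=g\binom{m+L-1}{L-1}$ users are feasible. Its DoF is $g(m+1)/(m+L)$.
\end{enumerate}
\end{theorem}

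\begin{coro}\label{cor:siso}
The supremum of the single beam DoF over all SISO ICs of diversity order $L$ lies between $\lfloor\sqrt L\rfloor$ and $(L^{1/6}+2)^3$. In every $K$-user SISO IC the single beam DoF is at most $(K^{1/9}+2)^3$.
\end{coro}

\begin{proof}
The first statement follows from (a), and from (b) with $m\to\infty$. For the second, if $T\ge K^{2/3}$ then $K/T\le K^{1/3}$. Otherwise $L\le T<K^{2/3}$, and (a) applies.
\end{proof}

Thus the single beam SISO DoF is unbounded, but it cannot be of order $\sqrt K$. Taking $m=L$ in (b) gives order $\sqrt{\log K}$. We do not know the true growth between $\sqrt{\log K}$ and $K^{1/3}$.

Our last result allows arbitrary $d_1,\dots,d_K$. It is proved in Section \ref{sec:multi}.

\begin{theorem}\label{thm:multi}
Suppose that $(d_1,\dots,d_K)$ is feasible.
\begin{enumerate}
\item[(a)] In the block fading IC of Example 2.1, with any block lengths,
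\[
\frac1T\sum_kd_k\le M_tM_r\sqrt{36K+8\ln L}.
\]
\item[(b)] In any IC of diversity order $L$, we have $\sum_kd_k\le7NL\sqrt K$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{cor:exp}
In a SISO IC with $T$ independent extensions, a DoF of $cK$ requires $\ln T\ge(c^2K^2-36K)/8$. For $T\ge2^K$ the maximum DoF is $\Theta(\min\{K,\sqrt{\ln T}\})$.
\end{coro}

The upper bounds here follow from (a) with $L=T$. The matching lower bound is the scheme of \cite{CJ}, recalled in Appendix \ref{app:CJ}. Theorem \ref{thm:multi} also covers the real channels of \cite{LO}, because a real set of positive measure is Zariski dense. It complements the bounds of \cite{LO}, which remain informative for fixed $K$ and very large $T$. We do not know whether the growth $\sqrt K$ in Theorem \ref{thm:multi} can occur for fixed $L$.

\section{Algebraic Tools}

All dimensions are complex. We use the following standard facts \cite{Harris}. Images of constructible sets under morphisms are constructible. Imposing $c$ equations on an irreducible variety leaves components of codimension at most $c$. For a dominant morphism of irreducible varieties, every component of a fiber has dimension at least the difference of the two dimensions, and the morphism is a submersion at generic points. The $a\times b$ matrices of rank at most $r\le\min\{a,b\}$ form an irreducible variety of dimension $r(a+b-r)$.

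\subsection{Arrays and a Counting Lemma}

An \emph{array} on $R\times S\subseteq[K]^2$ is a family $X=(x_{kj})$ of vectors in $\C^L$. We view it as an $L|R|\times|S|$ matrix, with $L$ rows for each receiver, and write $\rk X$ for its rank. Subarrays are written $X[R',S']$. The \emph{support} $\{(k,j):x_{kj}\ne0\}$ is viewed as a bipartite graph on the disjoint union of $R$ and $S$. A \emph{rescaling} replaces $x_{kj}$ by $\alpha_k\beta_jx_{kj}$, with all $\alpha_k,\beta_j\ne0$.

Let $\cC_K=\C^{LK(K-1)}$ be the space of cross link coefficients. We say that $X$ is \emph{aligned} with $\tau\in\cC_K$ if $\tau_{kj}^\top x_{kj}=0$ for all cross links in $R\times S$. A single beam solution $(u_k,v_k)$ of \eqref{eq:IA} gives the \emph{gain array}
\[
x_{kj}=(u_k^HA_1v_j,\dots,u_k^HA_Lv_j)^\top .
\]
It is aligned, it has rank at most $N_t$, and $x_{kk}\ne0$ for all $k$.

\begin{lemma}\label{lem:count}
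Let $\cX$ be a constructible set of arrays with a common support $E$, invariant under rescaling. Let $e$ be the number of cross links in $E$, and let $f$ be the number of edges in a spanning forest of $E$. Then the set of $\tau\in\cC_K$ aligned with some member of $\cX$ has codimension at least $e+f-\dim\cX$.
\end{lemma}

\begin{proof}
The aligned pairs $(X,\tau)$ form a set of dimension $\dim\cX+\dim\cC_K-e$. Every nonempty fiber over a point $\tau$ contains an orbit under rescaling. This orbit has dimension at least $f$, since the vectors on the edges of a forest can be rescaled independently.
\end{proof}

\subsection{Random Bases and Spread Arrays}

The next lemma is a form of Edmonds' greedy theorem for polymatroids \cite{Edmonds}. Its proof is recalled in Appendix \ref{app:aux}.

\begin{lemma}\label{lem:basis}
Let finite families of vectors be indexed by a finite set $Q$. For $Q'\subseteq Q$, let $\rho(Q')$ be the rank of the union of the families in $Q'$. Consider random bases chosen from the union of all the families.
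\begin{enumerate}
\item[(a)] If $\rho(Q')\ge a|Q'|$ for all $Q'$, then some random basis takes on average at least $a$ vectors from each family.
\item[(b)] If $\rho(Q)-\rho(Q')\le a|Q\setminus Q'|$ for all $Q'$, then some random basis takes on average at most $a$ vectors from each family.
\end{enumerate}
\end{lemma}

Define
\[
\sigma(\theta)=(L+1)\theta-\theta^2 .
\]
This function increases on $[0,1]$, and \eqref{eq:main} says that $\sigma(N/K)\ge1+(K-1)/K^2$. For $0<\theta\le1$, call an array on $R\times S$ \emph{$\theta$-spread} if
\[
\rk X[R',S]\ge\theta|R'|\quad\text{and}\quad\rk X[R,S']\ge\theta|S'|\qquad\text{for all }R'\subseteq R,\ S'\subseteq S .
\]
This is a Zariski open condition, invariant under rescaling.

\begin{lemma}\label{lem:spread}
Let $|R|=|S|=n$. The $\theta$-spread arrays on $R\times S$ with rank $r$ and support $E$ form a set of dimension at most
\[
n^2\sigma(r/n)-\sigma(\theta)\,(n^2-|E|).
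\]
\end{lemma}

\begin{proof}
For such an array, choose a row basis $I$ and a column basis $J$ independently by Lemma \ref{lem:basis}(a). Mark the scalar positions lying in these rows or columns. There are $Lnr+rn-r^2=n^2\sigma(r/n)$ of them.

Suppose that column $j$ is chosen with probability $c\ge\theta$, and that $b\ge\theta$ rows of receiver $k$ are chosen on average. The expected number of marked positions in $x_{kj}$ is
\[
Lc+(1-c)b\ \ge\ \theta+(L-\theta)c\ \ge\ \sigma(\theta).
\]
So for some $I,J$, at least $\sigma(\theta)(n^2-|E|)$ marked positions lie outside the support. The marked entries determine the array through $X=X_{\bullet J}X_{IJ}^{-1}X_{I\bullet}$. As there are finitely many pairs $I,J$, the bound follows.
\end{proof}

For $|R|=|S|=n$ and $1\le r\le n$, consider the arrays on $R\times S$ that have rank $r$, are $(r/n)$-spread, and have connected support. Let $\Gamma(R,S,r)\subseteq\cC_K$ be the Zariski closure of the set of $\tau$ aligned with such an array. Membership in $\Gamma(R,S,r)$ depends only on the links among the users in $R\cup S$. Write $t^+=\max\{t,0\}$.

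\begin{lemma}\label{lem:Gamma}
\begin{enumerate}
\item[(a)] $\codim\Gamma(R,S,r)\ge|R\cup S|-1-n^2(\sigma(r/n)-1)^+$.
\item[(b)] Let $X$ be an array on $[K]^2$ aligned with $\tau$, and let $\pi$ be a permutation with $x_{k,\pi(k)}\ne0$ for all $k$. Then $\tau\in\Gamma(R,\pi(R),r)$ for some $R,r$ with
\[
\frac r{|R|}=\min_{\emptyset\ne R'\subseteq[K]}\frac{\rk X[R',\pi(R')]}{|R'|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a connected support $E$. By Lemma \ref{lem:spread}, the arrays in question form a set of dimension at most $\sigma(r/n)|E|$. Apply Lemma \ref{lem:count} with $e\ge|E|-|R\cap S|$ and $f=2n-1$. The codimension is at least $|R\cup S|-1-(\sigma(r/n)-1)|E|$, and $|E|\le n^2$.

(b) Take an inclusion-minimal $R$ attaining the minimum, and put $r=\rk X[R,\pi(R)]$. For $R'\subseteq R$, both $X[R',\pi(R)]$ and $X[R,\pi(R')]$ contain $X[R',\pi(R')]$. Hence $X[R,\pi(R)]$ is $(r/|R|)$-spread. If its support were disconnected, it would be block diagonal with blocks $X[R_i,\pi(R_i)]$. Ranks add over the blocks, so a smaller set would attain the minimum.
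\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

\subsection{Preliminary Analysis}

Let $\cX_K$ be the variety of arrays on $[K]^2$ of rank at most $N$. For $K\ge N$ it has dimension $K^2\sigma(N/K)$. Alignment imposes $K(K-1)$ equations, and a solution with full support lies in a $(2K-1)$-dimensional orbit under rescaling. So \eqref{eq:main} is exactly the count of equations and variables for arrays with full support.

There are two difficulties. First, a zero vector $x_{kj}$ satisfies its equation for free. Lemma \ref{lem:spread} deals with this: in a $\theta$-spread array, each zero costs at least $\sigma(\theta)$ dimensions. Second, the count alone does not prove existence, since the equations could be dependent. We show that dependent equations would have a positive-dimensional family of solutions modulo rescaling. We then follow this family to infinity and reach a contradiction.

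\subsection{Proof of the Converse}

Suppose that $K>N$ and that the single beam case is feasible, with $N=N_t$. Apply Lemma \ref{lem:Gamma}(b) to the gain arrays, with $\pi$ the identity. A dense subset of $\cC_K$ is then covered by the finitely many sets $\Gamma(R,R,r)$ with $r/|R|\le N/K$. One of them has codimension zero. For this one, $n=|R|\ge2$ because $1\le r<n$. Lemma \ref{lem:Gamma}(a) now gives
\[
\sigma(N/K)\ \ge\ \sigma(r/n)\ \ge\ 1+\frac{n-1}{n^2}\ \ge\ 1+\frac{K-1}{K^2}.
\]
This is \eqref{eq:main}, and part (a) is proved.\qed

\subsection{Proof of Achievability}

If $L=1$, we need only $K\le N$, which time sharing achieves. If $N=1$, then \eqref{eq:main} says $K\le L$, which zero forcing achieves. Assume from now on that $N,L\ge2$.

Let $Z_K$ be the set of aligned pairs $(X,\tau)\in\cX_K\times\cC_K$ in which $X$ has full support. It is a vector bundle over a dense open subset of $\cX_K$. So it is irreducible, and
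\[
\dim Z_K=\dim\cX_K+(L-1)K(K-1).
\]
Let $\Sigma_K$ be the closure of its image in $\cC_K$, and put $\delta_K=\codim\Sigma_K$. The variety $\Sigma_K$ is irreducible and invariant under relabeling the users.

Every $X\in\cX_K$ factors as $x_{kj}=W_kv_j$ with $W_k\in\C^{L\times N}$ and $v_j\in\C^N$. In Example 2.2, $W_k$ is a receive beamformer written as a matrix. Moreover, $x_{kk}\ne0$ gives $\tau_{kk}^\top x_{kk}\ne0$ for almost all $\tau_{kk}$. It therefore suffices to prove that $\delta_K=0$ for all $K\le K^*(N,L)$. We use induction on $K$, starting from $\delta_1=0$.

\begin{claim}\label{cl:step}
If $\delta_{K-1}=0$, then $\delta_K\le(K-N)^++(K-LN)^+$, and $\Sigma_K$ projects dominantly onto the coefficients of the cross links among any $K-1$ users.
\end{claim}

\begin{proof}
Let $\widetilde Z_K$ be the set of $(W,v,\tau)$ with $((W_kv_j),\tau)\in Z_K$. It is also a vector bundle over an irreducible open set. We consider the gradients of the functions $\Phi_{kj}=\tau_{kj}^\top W_kv_j$ with respect to $(W,v)$, for three sets of cross links.

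\emph{The links among the first $K-1$ users.} By hypothesis, $\widetilde Z_{K-1}\to\cC_{K-1}$ is a submersion at a generic point. There, each variation $\dot\tau$ is matched by a variation of $(W,v)$ that changes $\Phi_{kj}$ by $-\dot\tau_{kj}^\top W_kv_j$. These numbers are arbitrary, so the gradients are independent. The point extends to $\widetilde Z_K$ by choosing $W_K,v_K$ generically.

\emph{The links $(K,j)$ with $j<\min\{K,LN\}$.} Their gradients in $W_K$ are $\tau_{Kj}v_j^\top$. Fix $W_K$ of rank at least two. The polynomial $t^\top W_Kv$ is irreducible, so every bilinear form vanishing on its zero set is a multiple of it. Hence the matrices $tv^\top$ with $t^\top W_Kv=0$ and $W_Kv\ne0$ span a space of dimension $LN-1$. We can thus make these gradients independent.

\emph{The links $(k,K)$ with $k<\min\{K,N\}$.} Their gradients in $v_K$ are $\tau_{kK}^\top W_k$. Fix $v_K\ne0$ and take $\tau_{kK}=(1,0,\dots,0)^\top$. Let the first rows of these $W_k$ be independent and annihilate $v_K$, and let their second rows not annihilate $v_K$. These gradients are then independent.

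In the last two cases, generic choices of the remaining $W_k,v_j$ complete the data to a point of $\widetilde Z_K$. So each of the three independence conditions holds on a nonempty open subset of $\widetilde Z_K$, and all three hold at a generic point. The variable $W_K$ occurs only in the second set of equations, and $v_K$ only in the third. Hence the gradients are independent on the union $F$ of the three sets.

By the implicit function theorem, the equations in $F$ have a solution with full support for an open set of $(\tau_e)_{e\in F}$. Each other $\tau_e$ can then be chosen freely in a hyperplane. So $\delta_K$ is at most the number of cross links outside $F$, which is $(K-N)^++(K-LN)^+$. The second assertion follows by relabeling.
\end{proof}

This gives $\delta_K=0$ for $K\le N$. Now let $N<K\le K^*(N,L)$ and $\delta_{K-1}=0$. By Claim \ref{cl:step} and \eqref{eq:linear},
\begin{equation}\label{eq:defect}
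\delta_K\le\max\{K-N,\ 2K-(L+1)N\}\le K-2 .
\end{equation}
Let $\theta$ be the smallest fraction $r/n$ with $1\le r\le n\le K$ and $\sigma(r/n)>1$. It exists because $\sigma(1)=L$. Call an array \emph{matched} if its support contains a perfect matching.

\begin{claim}\label{cl:spread}
For generic $\tau\in\Sigma_K$, every matched $X\in\cX_K$ aligned with $\tau$ is $\theta$-spread.
\end{claim}

\begin{proof}
Let $\pi$ be the matching. If $X$ is not $\theta$-spread, then $\rk X[R',\pi(R')]<\theta|R'|$ for some $R'$. By Lemma \ref{lem:Gamma}(b), $\tau$ lies in some $\Gamma=\Gamma(R,S,r)$ with $r/n<\theta$. Then $n\ge2$ and $\sigma(r/n)\le1$, so $\codim\Gamma\ge|R\cup S|-1\ge1$.

If $R\cup S=[K]$, then $\Gamma$ does not contain $\Sigma_K$, by \eqref{eq:defect}. Otherwise $\Gamma$ is a proper subvariety defined by the coefficients of at most $K-1$ users, so it does not contain $\Sigma_K$, by Claim \ref{cl:step}. A generic point of $\Sigma_K$ avoids all these finitely many sets.
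\end{proof}

\begin{claim}\label{cl:closure}
If a $\theta$-spread $X\in\cX_K$ is aligned with any $\tau'\in\cC_K$, then $\tau'\in\Sigma_K$.
\end{claim}

\begin{proof}
The set of all aligned pairs is cut out of $\cX_K\times\cC_K$ by $K(K-1)$ equations. So a component $Z$ through $(X,\tau')$ has dimension at least $\dim Z_K$. The array is $\theta$-spread on a dense open subset of $Z$. By Lemma \ref{lem:spread}, the aligned pairs whose array is $\theta$-spread and has exactly $z\ge1$ zero vectors form a set of dimension at most
\[
\dim\cX_K-\sigma(\theta)z+(L-1)K(K-1)+z<\dim Z_K .
\]
Hence $Z\cap Z_K$ is dense in $Z$, and $Z$ projects into $\Sigma_K$.
\end{proof}

\begin{claim}\label{cl:lines}
Suppose that $\delta_K>0$, and let $\tau\in\Sigma_K$ be generic. For each cross link $e$ there is a finite union of lines $\Lambda_e\subseteq\C^L$ such that $x_e\in\Lambda_e\setminus\{0\}$ for every matched $X\in\cX_K$ aligned with $\tau$.
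\end{claim}

\begin{proof}
Let $P_e(\tau)\subseteq\C^L$ be the Zariski closed set of vectors that can replace $\tau_e$ without leaving $\Sigma_K$. The condition $P_e(\tau)=\C^L$ is closed in $\tau$. If it held on all of $\Sigma_K$ for one $e$, then by relabeling it would hold for all $e$. Changing one link at a time would then give $\Sigma_K=\cC_K$. So for generic $\tau$, every $P_e(\tau)$ is proper and contains only finitely many hyperplanes.

By Claims \ref{cl:spread} and \ref{cl:closure}, $P_e(\tau)$ contains $\{t:t^\top x_e=0\}$ for every matched aligned $X\in\cX_K$. Thus $x_e\ne0$, and $x_e$ has one of finitely many directions.
\end{proof}

To complete the induction, suppose that $\delta_K>0$. Fix $\tau$ in the image of $Z_K$ for which Claim \ref{cl:lines} holds. Let $Y\subseteq\cX_K$ be the closure of a component of the fiber of $Z_K$ over $\tau$. By \eqref{eq:main},
\[
\dim Y\ge\dim\cX_K-K(K-1)+\delta_K\ge2K .
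\]
The set $Y$ is invariant under rescaling, since the rescaling group is connected. Its generic members have full support. As $Y$ is irreducible, Claim \ref{cl:lines} gives fixed vectors $m_e\ne0$ such that $x_e=\lambda_e(X)m_e$ on $Y$, for all cross links $e$ and suitable linear functions $\lambda_e$.

Since $K\ge3$, the cross links form a connected bipartite graph on $2K$ vertices. Fix a spanning tree. If $X\in Y$ has $\lambda_e\ne0$ on the tree, then it has a unique rescaling $\nu(X)$ with $\lambda_e=1$ on the tree, and $\nu$ is continuous.

Imposing the $2K-1$ equations $\lambda_e=1$ on $Y$ leaves an affine variety that contains an array with full support. A component through that array has positive dimension, so it is unbounded. Arrays with full support are dense in this component in the Euclidean topology. We obtain arrays $X_i\in Y$ with full support such that
\begin{equation}\label{eq:escape}
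\nu(X_i)=X_i,\qquad\|X_i\|\to\infty .
\end{equation}

Egerv\'ary's theorem \cite[Chapter 17]{Schrijver} states that for real weights $w_{kj}$ there are numbers $a_k,b_j$ with $a_k+b_j\ge w_{kj}$ for all $k,j$, with equality on a perfect matching. Apply it to $w_{kj}=\ln\|x_{kj}\|$. This gives a rescaling $X_i'$ of $X_i$ in which all vectors have norm at most one, with equality on a perfect matching.

Along a subsequence, $X_i'$ converges to a matched array $X'\in Y$. By Claim \ref{cl:lines}, $\lambda_e(X')\ne0$ for all cross links. Hence $X_i=\nu(X_i')\to\nu(X')$ along this subsequence, contradicting \eqref{eq:escape}. Therefore $\delta_K=0$, and part (b) is proved.\qed

\section{Proof of Theorem \ref{thm:sqrtL}}\label{sec:sqrtL}

\subsection{Preliminary Analysis}

An array on $R\times S$ can also be written as an $|R|\times L|S|$ matrix $X^\flat$, with one row for each receiver. A gain array has $\rk X^\flat\le N_r$ as well as $\rk X\le N_t$. When both ranks are small, all $L$ entries of $x_{kj}$ need to be recorded only on the product of two small bases. This is the source of the square root.

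\begin{lemma}\label{lem:thin}
The following holds for almost all $\tau$. Let $X$ be an aligned array on $R\times S$. Suppose that there are independent random sets $I,J',I',J$ such that
\begin{itemize}
\item the rows $I$ and the columns $J'$ always span the row and column spaces of $X^\flat$;
\item the rows $I'$ and the columns $J$ always span the row and column spaces of $X$;
\item on average $I,J,J',I'$ contain at most $a,b,p,q$ elements, respectively, from each user.
\end{itemize}
If $Lab+p+q<1$, then $X=0$.
\end{lemma}

\begin{proof}
Mark the entry $x^l_{kj}$ if $(k,j)\in I\times J$, or $(j,l)\in J'$, or $(k,l)\in I'$. The columns $J'$ determine all linear relations among the rows of $X^\flat$. So they determine coefficients $\alpha_{kk'}$ that express each row through the rows $I$. In the same way, the rows $I'$ determine coefficients $\beta_{jj'}$ that express each column of $X$ through the columns $J$. Then
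\[
x_{kj}=\sum_{k'\in I,\,j'\in J}\alpha_{kk'}\beta_{jj'}x_{k'j'} .
\]
Thus, among the arrays for which four given sets span, the marked entries determine the array.

Suppose that the support $E$ is nonempty. On average at most $(Lab+p+q)|E|<|E|$ marked entries lie in it. So for some choice of the four sets, $X$ belongs to a constructible, rescaling-invariant family with support $E$ and dimension less than $|E|$. In Lemma \ref{lem:count} we have $e+f\ge|E|$, since the direct links in $E$ form a forest. The coefficients aligned with such a family therefore form a null set, and there are finitely many such families.
\end{proof}

\subsection{Proof of the Converse}

Take $\tau$ for which Lemma \ref{lem:thin} holds and a single beam solution exists, and let $X$ be its gain array. Put
\[
\bar N=N_t+N_r,\qquad n=\lceil L^{1/6}\rceil,\qquad \mu=\sqrt L+2n^2,\qquad h=\frac2{(n+1)\mu}.
\]
Let $\rho_1(R)=\rk X[R,[K]]^\flat$ and $\rho_2(S)=\rk X[[K],S]$. For $i=1,2$ and $a\ge0$, define
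\[
f_i(a)=\max_{Q\subseteq[K]}\big(a|Q|-\rho_i(Q)\big).
\]

Fix $a,b\ge h$ with $a+b=2/\mu$, and choose $(R,S)$ to maximize
\[
\Psi(R,S)=a|R|-\rho_1(R)+b|S|-\rho_2(S)-\frac{\rk X[R,S]+\rk X[R,S]^\flat}{n^2}.
\]
All ranks are monotone in the sets. Comparing with $(R',S)$ for $R'\subseteq R$ therefore gives
\[
\rho_1(R)-\rho_1(R')\le a|R\setminus R'|,\qquad \rk X[R,S]-\rk X[R',S]\le n^2a|R\setminus R'| .
\]
Likewise, for $S'\subseteq S$,
\[
\rho_2(S)-\rho_2(S')\le b|S\setminus S'|,\qquad \rk X[R,S]^\flat-\rk X[R,S']^\flat\le n^2b|S\setminus S'| .
\]
By Lemma \ref{lem:basis}(b), these four inequalities provide random sets $I,I',J,J'$ for $X[R,S]$ as in Lemma \ref{lem:thin}, with $q=n^2a$ and $p=n^2b$. Since
\[
Lab+n^2(a+b)\le\frac L{\mu^2}+\frac{2n^2}\mu<1,
\]
we get $X[R,S]=0$. As $x_{kk}\ne0$, the sets $R$ and $S$ are disjoint, so $|R|+|S|\le K$. Consequently,
\[
f_1(a)+f_2(b)-\bar N/n^2\ \le\ \Psi(R,S)\ \le\ f_1(a-h)+f_2(b-h)+hK .
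\]

Sum this over $(a,b)=(ih,(n+1-i)h)$ for $i=1,\dots,n$. The sums telescope and $f_1(0)=f_2(0)=0$, so
\[
f_1(nh)+f_2(nh)\le nhK+\bar N/n .
\]
Taking $Q=[K]$ shows that the left side is at least $2nhK-\bar N$. With $z=L^{1/6}$, so that $z\le n\le z+1$, we conclude that
\[
\frac{2K}{\bar N}\le\mu\Big(1+\frac1n\Big)^2\le z^3+2z^2+z+2(z+2)^2\le(z+2)^3 .
\]
This proves part (a).\qed

\subsection{Proof of Achievability}

Let $\mathcal P_m$ be the space of homogeneous polynomials of degree $m$ on $\C^L$. Then $T=\dim\mathcal P_{m+1}$ and $K=g\dim\mathcal P_m$. Fix points $w_1,\dots,w_T\in\C^L$ such that the evaluation map $\mathrm{ev}:\mathcal P_{m+1}\to\C^T$ is an isomorphism, and put $A_l=\mathrm{diag}(w_1^l,\dots,w_T^l)$.

These are valid building blocks. They are independent, because a linear form vanishing at all $w_t$ has its $(m+1)$st power in the kernel of $\mathrm{ev}$. A generic combination is invertible, because each $w_t$ is nonzero.

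Split the users into $\dim\mathcal P_m$ groups of size $g$. For each group $c$, form an $(L-1)\times L$ matrix whose rows are the $g(g-1)\le L-1$ vectors $\tau_{kj}^\top$ of its internal cross links, padded with auxiliary rows. Let $y_c\in\C^L$ be its vector of signed maximal minors. Then $\tau_{kj}^\top y_c=0$ for those links.

Every vector arises as such a vector of minors, and different groups involve different variables. So for generic auxiliary rows and almost all coefficients, evaluation at the points $y_c$ is an isomorphism on $\mathcal P_m$, and $\tau_{kk}^\top y_c\ne0$ for all $k$ in group $c$.

Let $p_c\in\mathcal P_m$ equal $1$ at $y_c$ and $0$ at every other $y_{c'}$. For $k$ in group $c$, put $v_k=(p_c(w_t))_{t\le T}$, and define $u_k$ by $u_k^H\mathrm{ev}(f)=f(y_c)$ for all $f\in\mathcal P_{m+1}$. If $j$ is in group $c'$, then $H_{kj}v_j$ is the evaluation of the polynomial $(\tau_{kj}^\top w)\,p_{c'}(w)$. Hence
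\[
u_k^HH_{kj}v_j=(\tau_{kj}^\top y_c)\,p_{c'}(y_c).
\]
This vanishes for $k\ne j$ and is nonzero for $k=j$, which proves part (b).\qed

\section{Proof of Theorem \ref{thm:multi}}\label{sec:multi}

\subsection{Preliminary Analysis}

With many streams the beamformers have too many parameters for a dimension count to be useful. We instead specialize the channel to a pattern of signs and bound the total interference power from below. The rank condition in \eqref{eq:IA} may be lost under specialization, so we first replace it by a closed condition.

In Example 2.1, index the coefficients by $l=(b,p,q)$, where $b$ is a block, $p$ a receive antenna and $q$ a transmit antenna. Split the rows of the beamformers accordingly into $U_k^{bp}\in\C^{T_b\times d_k}$ and $V_j^{bq}\in\C^{T_b\times d_j}$. Then
\[
U_k^HH_{kj}V_j=\sum_l\tau^l_{kj}X^l_{kj},\qquad X^l_{kj}=(U_k^{bp})^HV_j^{bq}.
\]
Call the beamformers \emph{balanced} if each $U_k$ and each $V_j$ has orthonormal columns and
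\begin{equation}\label{eq:balanced}
\sum_{j,q}V_j^{bq}(V_j^{bq})^H=\sum_{k,p}U_k^{bp}(U_k^{bp})^H=:\Omega_b\qquad(b=1,\dots,B).
\end{equation}

\begin{lemma}\label{lem:balance}
If $(d_1,\dots,d_K)$ is feasible, then for \emph{every} choice of coefficients there are balanced beamformers with $U_k^HH_{kj}V_j=0$ for all $k\ne j$.
\end{lemma}

\begin{proof}
The balanced beamformers form a compact set, so the conclusion holds on a closed set of coefficients. It therefore suffices to prove it on the dense set where \eqref{eq:IA} is solvable.

Fix a solution. Invertible matrices $G_b\in\C^{T_b\times T_b}$ act by $V_j^{bq}\mapsto G_bV_j^{bq}$ and $U_k^{bp}\mapsto(G_b^H)^{-1}U_k^{bp}$, leaving every $X^l_{kj}$ unchanged. On the orbit of the solution, consider
\[
\phi=\sum_k\big(\ln\det(U_k^HU_k)+\ln\det(V_k^HV_k)\big).
\]
This function is bounded below, since
\[
|\det(U_k^HH_{kk}V_k)|^2\le\|H_{kk}\|^{2d_k}\det(U_k^HU_k)\det(V_k^HV_k)
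\]
and the left side is a nonzero constant on the orbit.

At a point of the orbit, orthonormalize the columns of each beamformer. Let $\Delta_b$ be the first sum in \eqref{eq:balanced} minus the second, computed for the orthonormalized beamformers. Acting by $G_b=e^{-s\Delta_b}$ changes $\phi$ by
\[
-2s\sum_b\|\Delta_b\|_F^2+O(s^2).
\]
The error is uniform, because the change depends only on the orthonormalized beamformers, which lie in a compact set. Hence $\Delta_b\to0$ along any minimizing sequence for $\phi$. A limit point of the orthonormalized beamformers is balanced and satisfies the zero-forcing equations.
\end{proof}

The sign pattern is supplied by the following lemma, proved in Appendix \ref{app:aux}.

\begin{lemma}\label{lem:signs}
Let $\lambda=\sqrt{36K+8\ln L}$. There are $s^1,\dots,s^L\in\{\pm1\}^{K\times K}$ such that, for all $l\ne l'$, the matrix $C^{ll'}$ with zero diagonal and off-diagonal entries $s^l_{kj}s^{l'}_{kj}$ has spectral norm at most $\lambda$.
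\end{lemma}

\subsection{Proof of the Bounds}

Put $D=\sum_kd_k$, and apply Lemma \ref{lem:balance} with $\tau^l_{kj}=s^l_{kj}$. Define $C^{ll}=-I_K$, which also has norm at most $\lambda$. For $l=(b,p,q)$ and $l'=(b',p',q')$, set
\[
Q_k^{ll'}=U_k^{b'p'}(U_k^{bp})^H,\qquad P_j^{ll'}=V_j^{bq}(V_j^{b'q'})^H .
\]
Then $\tr((X^{l'}_{kj})^HX^l_{kj})=\tr(Q_k^{ll'}P_j^{ll'})$. Expanding the total interference power gives
\begin{equation}\label{eq:leak}
0=\sum_{k\ne j}\Big\|\sum_ls^l_{kj}X^l_{kj}\Big\|_F^2=\sum_l\sum_{k,j}\|X^l_{kj}\|_F^2+\sum_{l,l'}\sum_{k,j}C^{ll'}_{kj}\tr(Q_k^{ll'}P_j^{ll'}).
\end{equation}

By \eqref{eq:balanced}, the first sum on the right equals $\sum_b\tr\Omega_b^2$. The matrix $\bigoplus_b\Omega_b$ is Hermitian, of size $T$ and trace $D$. So this sum is at least $D^2/T$.

By the norm bound and the Cauchy--Schwarz inequality, the second sum has modulus at most
\[
\lambda\sum_{l,l'}\Big(\sum_k\|Q_k^{ll'}\|_F^2\Big)^{1/2}\Big(\sum_j\|P_j^{ll'}\|_F^2\Big)^{1/2}
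\le\lambda\Big(\sum_{l,l',k}\|Q_k^{ll'}\|_F^2\Big)^{1/2}\Big(\sum_{l,l',j}\|P_j^{ll'}\|_F^2\Big)^{1/2}.
\]
As $l,l'$ vary, $Q_k^{ll'}$ runs $M_t^2$ times through the blocks of the projection $U_kU_k^H$, whose squared Frobenius norm is $d_k$. So the two sums in parentheses are $M_t^2D$ and, similarly, $M_r^2D$. Now \eqref{eq:leak} gives $D^2/T\le\lambda M_tM_rD$, which is part (a).

For part (b), if $L\ge K$ then $D\le KN\le LN$. Otherwise, lift to Example 2.2 and apply (a). This gives
\[
D\le NL\sqrt{36K+8\ln L}\le NL\sqrt{44K}\le7NL\sqrt K ,
\]
as required.\qed

\appendix

\section{Proofs of Lemmas \ref{lem:basis} and \ref{lem:signs}}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:basis}]
Let $Q=[n]$. By the minimax theorem, it suffices to show that for any weights $c_i\ge0$ on the families, some basis has total weight at least $a\sum_ic_i$ in case (a), or at most $a\sum_ic_i$ in case (b). The greedy basis takes $\rho([i])-\rho([i-1])$ vectors from family $i$.

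In case (a), order the weights decreasingly and put $c_{n+1}=0$. The greedy basis has weight
\[
\sum_i(c_i-c_{i+1})\rho([i])\ge a\sum_i(c_i-c_{i+1})\,i=a\sum_ic_i .
\]
In case (b), order them increasingly and put $c_0=0$. The greedy basis has weight
\[
\sum_i(c_i-c_{i-1})\big(\rho([n])-\rho([i-1])\big)\le a\sum_i(c_i-c_{i-1})(n-i+1)=a\sum_ic_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:signs}]
The unit sphere of $\mathbb R^K$ has a $1/4$-net with at most $9^K$ points, and a real matrix $C$ satisfies $\|C\|\le2\max x^\top Cy$, with $x,y$ ranging over the net \cite[Chapter 4]{Vershynin}.

Choose $s^1,s^2,\dots$ in turn, taking $s^l$ uniformly at random. For each $l'<l$, the off-diagonal entries of $C^{ll'}$ are independent random signs. Hoeffding's inequality gives $\Pr(x^\top C^{ll'}y\ge\lambda/2)\le e^{-\lambda^2/8}$ for unit vectors $x,y$. So $s^l$ fails with probability at most $L\cdot81^Ke^{-\lambda^2/8}=(81e^{-9/2})^K<1$.
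\end{proof}

\section{The Lower Bound in Corollary \ref{cor:exp}}\label{app:CJ}

This is the scheme of \cite{CJ}, with parameters chosen for a short length. Let $g=\min\{K,\lfloor\sqrt{\log_4T}\rfloor\}$. One DoF is always achievable, so assume $g\ge2$. Activate $g$ users, and put
\[
n=g(g-1),\qquad T_0=\binom{2n}n+\binom{2n+1}n\le3\binom{2n}n\le4^{g^2}\le T .
\]
Over $T_0$ channel uses, each user sends along the $\binom{2n}n$ vectors obtained by evaluating the monomials of degree at most $n$ in the $n$ cross link coefficients. All interference lies in the span of the evaluated monomials of degree at most $n+1$. The desired vectors at receiver $k$ come from monomials that also contain its direct link coefficient.

These are $T_0$ distinct monomials in all, so their evaluations at $T_0$ generic points are independent. Each active user thus gets at least $T_0/3$ streams. Repeating the scheme $\lfloor T/T_0\rfloor$ times gives a DoF of at least $g/6$.

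\end{document}
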